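\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\V}{\mathcal V}
\newcommand{\sZ}{\mathsf Z}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\Ap}{Ap}
\numberwithin{equation}{section}

\title[Unions of sets of lengths and tame degrees]{Characterizations for unions of sets of lengths and tame degrees, with applications to numerical monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an exact formula for the unions of sets of lengths of a numerical monoid and determine its optimal range of validity. As a consequence we characterize the numerical monoids whose unions are eventually arithmetical progressions, which solves a problem of Blanco, Garc\'ia-S\'anchez and Geroldinger. We also obtain a characterization for all monoids with finite accepted elasticity, and a realization theorem. Furthermore, we find the precise condition under which the catenary and tame degrees agree for every monotone notion of length.
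\end{abstract}

\maketitle

\section{Introduction}\label{s1}

In an atomic monoid $S$, an element may have many factorizations into atoms. The catenary degree $\mathsf c(S)$, the invariant $\omega(S)$ and the tame degree $\mathsf t(S)$ measure how far apart these factorizations are. The union of sets of lengths $\V_k(S)$ records all $l$ for which some product of $k$ atoms is also a product of $l$ atoms. Blanco, Garc\'ia-S\'anchez and Geroldinger \cite{BGG} proved two theorems on these invariants. First, a generic presentation forces $\mathsf c(S)=\omega(S)=\mathsf t(S)$ (\cite[Theorem 5.6]{BGG}). This was later shown for affine semigroups with a single Betti element \cite{GOR}, and then for monoids with full atomic support \cite{CGOP}. Second, let $S$ be a numerical monoid with atoms $n_1<\ldots<n_t$, and let $d$ be the greatest common divisor of their differences. If both equations
\begin{equation}\label{old}
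\sum_{i=2}^t(n_i-n_1)x_i=dn_1\qquad\text{and}\qquad\sum_{i=1}^{t-1}(n_t-n_i)y_i=dn_t
\end{equation}
are solvable in non-negative integers, then $\V_k(S)$ is an arithmetical progression for all $k$ beyond an unspecified bound (\cite[Theorem 6.6]{BGG}). That paper closes by asking which numerical monoids have this property. The unions are known to be almost arithmetical progressions \cite{GG} whose initial and end parts are eventually periodic \cite{Tr,GMV}, but these results do not say which lengths are missing.

Our main result determines $\V_k(S)$ exactly for every numerical monoid and all $k$ beyond an explicit bound, and this bound is best possible (Theorem \ref{main} and Proposition \ref{sharp}). It follows that the unions are eventually arithmetical progressions \emph{if and only if} the single equation
\begin{equation}\label{new}
\sum_{i=2}^t(n_i-n_1)x_i+\sum_{i=1}^{t-1}(n_t-n_i)y_i=dn_1
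\end{equation}
is solvable in non-negative integers (Corollary \ref{char}). Section \ref{s4} gives a characterization for all monoids with finite accepted elasticity. Section \ref{s6} shows that every pattern of missing lengths occurs for infinitely many $k$ in a suitable numerical monoid. Before that, in Section \ref{s3}, we prove $\mathsf c(S)=\omega(S)=\mathsf t(S)$ under a hypothesis strictly weaker than full atomic support, together with a converse (Theorem \ref{tame}). Each section opens with a closer comparison with earlier work.

\section{Preliminaries}\label{s2}

We write $\N$ for the positive integers, $\N_0=\N\cup\{0\}$, and $[a,b]=\{x\in\Z\mid a\le x\le b\}$. For $A\subset\Z$ and $m\in\N$, the set $mA=A+\ldots+A$ is the $m$-fold sumset, whereas $m\cdot A=\{ma\mid a\in A\}$. Monoids are commutative and cancellative. None of our invariants is affected by units, so we make the following convention.

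\medskip
\centerline{\it From now on, $S$ denotes a reduced atomic monoid.}
\medskip

Our notation follows \cite{GHK,BGG}. Thus $\sZ(S)$ is the free abelian monoid on the set of atoms $\mathcal A(S)$, and $\pi\colon\sZ(S)\to S$ is the canonical homomorphism. For $a\in S$, we have the \emph{set of factorizations} $\sZ(a)=\pi^{-1}(a)$ and the \emph{set of lengths} $\mathsf L(a)=\{|z|\mid z\in\sZ(a)\}$. We put $\sZ(aS)=\pi^{-1}(aS)$, and $\Min(\sZ(aS))$ denotes the set of its minimal elements with respect to divisibility.

The \emph{distance} of $z,z'\in\sZ(S)$ is $\mathsf d(z,z')=\max\{|g^{-1}z|,|g^{-1}z'|\}$, where $g=\gcd(z,z')$. The \emph{catenary degree} $\mathsf c(S)$ is the least $N\in\N_0\cup\{\infty\}$ such that any two factorizations of an element are joined by an \emph{$N$-chain}, that is, by a finite sequence of factorizations of that element with successive distances at most $N$. The \emph{tame degree} $\mathsf t(S)$ is the least $N$ such that, for all $u\in\mathcal A(S)$, $a\in uS$ and $z\in\sZ(a)$, some $z'\in\sZ(a)$ satisfies $u\mid z'$ and $\mathsf d(z,z')\le N$. Finally, $\omega(S)$ is the supremum of all $|x|$ with $x\in\Min(\sZ(uS))$ and $u\in\mathcal A(S)$ (\cite[Proposition 3.3]{BGG}). If $S$ is not factorial, then (see \cite[(5.1)]{BGG})
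\begin{equation}\label{chain}
\mathsf c(S)\le\omega(S)\le\mathsf t(S)\,.
\end{equation}

For $k\in\N$, let $\V_k(S)$ be the union of all sets of lengths containing $k$, and put $\lambda_k(S)=\min\V_k(S)$ and $\rho_k(S)=\sup\V_k(S)$. Note that $l\in\V_k(S)$ if and only if $k\in\V_l(S)$. The \emph{elasticity} $\rho(S)$ is the supremum of all $l/k$ with $l\in\V_k(S)$, and it is \emph{accepted} if the supremum is attained. The set $\Delta(S)$ consists of the differences of adjacent elements in sets of lengths. If it is nonempty, then $\min\Delta(S)=\gcd\Delta(S)$ (\cite[Proposition 1.4.4]{GHK}).

\medskip\noindent
{\bf Numerical monoids.} These are the submonoids of $(\N_0,+)$ with finite complement. If $S$ is such a monoid with atoms $n_1<\ldots<n_t$, where $t\ge2$, then $S$ has accepted elasticity $n_t/n_1$, and $\min\Delta(S)=\gcd(n_2-n_1,\ldots,n_t-n_1)$ (see \cite[Corollary 6.3]{BGG}). For a numerical monoid $T$ and $0\ne b\in T$, the \emph{Ap\'ery set} $\Ap(T,b)=\{w\in T\mid w-b\notin T\}$ consists of the least elements of $T$ in the residue classes modulo $b$.

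\section{The catenary and tame degrees}\label{s3}

The most general structural hypothesis known to us for $\mathsf c(S)=\omega(S)=\mathsf t(S)$ is that of Chapman, Garc\'ia-S\'anchez, O'Neill and Ponomarenko \cite{CGOP}. It requires that every atom divides every Betti element, and is called \emph{full atomic support}. Here $a$ is a \emph{Betti element} if the graph on $\sZ(a)$ that joins factorizations with a common atom is disconnected. The equality $\mathsf c(S)=\mathsf t(S)$ can be a numerical coincidence, for instance in a direct product with one dominating factor. To obtain a converse, we therefore let the notion of length vary. Isolated factorizations were introduced in \cite{GH}, where the first part of Lemma \ref{iso} can be found.

\begin{definition}~
\begin{enumerate}
\item A factorization $x$ is \emph{isolated} if $\gcd(x,y)=1$ for all $y\in\sZ(\pi(x))\setminus\{x\}$. Let $\mathsf I(S)$ be the set of isolated $x$ with $|\sZ(\pi(x))|\ge2$.
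\item A \emph{weight} is a map $\varphi\colon\sZ(S)\to\N_0$ such that $\varphi(1)=0$ and $\varphi(x)\le\varphi(y)$ whenever $x\mid y$. Replacing $|\cdot|$ by $\varphi$ in the definition of $\mathsf d$, we obtain $\mathsf d_\varphi$, and from it $\mathsf c_\varphi(S)$ and $\mathsf t_\varphi(S)$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{iso}
Let $x\in\sZ(S)$ be isolated.
\begin{enumerate}
\item Every proper divisor $x_0$ of $x$ is the only factorization of $\pi(x_0)$.
\item If $y\in\sZ(\pi(x))\setminus\{x\}$ and $v$ is an atom dividing $x$, then $y\in\Min(\sZ(vS))$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. If $y_0\in\sZ(\pi(x_0))$, then $y_0x_0^{-1}x$ shares the factor $x_0^{-1}x\ne1$ with $x$. Hence it equals $x$, and $y_0=x_0$.

2. Clearly $y\in\sZ(vS)$. Let $y_0\in\sZ(vS)$ divide $y$, and choose $x_0\in\sZ(\pi(y_0))$ with $v\mid x_0$. Since $v\nmid y$, we have $x_0\ne y_0$. The factorization $x_0y_0^{-1}y$ shares $v$ with $x$, so it equals $x$. By 1., we get $x_0=x$, and thus $y_0=y$.
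\end{proof}

\begin{theorem}\label{tame}
Suppose that $S$ is not factorial, and consider the following conditions.
\begin{enumerate}
\item[(a)] For every atom $u$, all elements of $\Min(\sZ(uS))$ are isolated.
\item[(b)] $\mathsf c_\varphi(S)=\mathsf t_\varphi(S)$ for every weight $\varphi$.
\end{enumerate}
If {\rm(a)} holds, then $\mathsf c(S)=\omega(S)=\mathsf t(S)=\sup\{|x|\mid x\in\mathsf I(S)\}$. If $S$ satisfies the ascending chain condition on principal ideals, then {\rm(a)} and {\rm(b)} are equivalent.
\end{theorem}

\begin{proof}
Suppose that (a) holds, let $\varphi$ be a weight, and put $\mu=\sup\varphi(\mathsf I(S))$. Any $x\in\mathsf I(S)$ has distance at least $\varphi(x)$ from all other factorizations of $\pi(x)$. Hence $\mu\le\mathsf c_\varphi(S)$.

Next, let $u$ be an atom and $z\in\sZ(uS)$ with $u\nmid z$. Choose $x\in\Min(\sZ(uS))$ dividing $z$, and $y\in\sZ(\pi(x))$ with $u\mid y$. Then $y\ne x$, so $x\in\mathsf I(S)$ by (a). Lemma \ref{iso}.2 and (a) give $y\in\mathsf I(S)$. Thus $z'=yx^{-1}z$ is divisible by $u$ and $\mathsf d_\varphi(z,z')\le\mu$. Therefore
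\begin{equation}\label{tc}
\mathsf t_\varphi(S)\le\mu\le\mathsf c_\varphi(S)\,.
\end{equation}
For $\varphi=|\cdot|$, the first assertion follows from \eqref{chain}.

Now assume the chain condition. If $N<\mathsf c_\varphi(S)$, we can choose an element $a$, minimal with respect to divisibility, such that $\sZ(a)$ is not connected by $N$-chains for $\mathsf d_\varphi$. By minimality,
\begin{equation}\label{star}
\text{two factorizations of $a$ with a common atom are joined by an $N$-chain.}
\end{equation}

(a) $\Rightarrow$ (b). By \eqref{tc}, we only have to exclude that $N=\mathsf t_\varphi(S)<\mathsf c_\varphi(S)$. Let $z,z'\in\sZ(a)$ and let $u$ be an atom dividing $z'$. Some $z''\in\sZ(a)$ divisible by $u$ has distance at most $N$ from $z$, and \eqref{star} joins $z''$ to $z'$. This contradicts the choice of $a$.

(b) $\Rightarrow$ (a). Suppose that $x\in\Min(\sZ(uS))$ is not isolated. Then $x\ne u$, and hence $u\nmid x$. Define $\varphi(z)=1$ if $x\mid z$, and $\varphi(z)=0$ otherwise. By the minimality of $x$, every $y\in\sZ(\pi(x))$ with $u\mid y$ is coprime to $x$. So $\mathsf t_\varphi(S)\ge1$. We fix such a $y$, and show that $\mathsf c_\varphi(S)=0$.

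Otherwise, choose $a$ as above with $N=0$. Factorizations not divisible by $x$ have mutual distance $0$. So we get a contradiction once every $z=x^nw\in\sZ(a)$, where $n\ge1$ and $x\nmid w$, is joined to a factorization not divisible by $x$. If $z=x$, then $z$ shares an atom with another factorization of $a$. The latter is not divisible by $x$, and \eqref{star} applies. If $z\ne x$, then \eqref{star} applies to any two consecutive terms of $x^nw,\,x^{n-1}yw,\ldots,y^nw$, and $x\nmid y^nw$.
\end{proof}

\begin{remarks}~

1. Full atomic support implies (a). Indeed, a non-isolated $x$ has a proper divisor $x_0$ with $|\sZ(\pi(x_0))|\ge2$. If $x_0$ is minimal with this property, then it is isolated, so $\pi(x_0)$ is a Betti element. Hence $x_0\in\sZ(uS)$ for every atom $u$, and $x$ is not minimal in $\sZ(uS)$. A generic presentation also implies (a), because then every element with two factorizations is divisible by all atoms.

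Condition (a) passes to coproducts. Moreover, if $S=\coprod_iS_i$ and one non-factorial factor $S_j$ satisfies (a) and $\mathsf t(S_j)=\mathsf t(S)$, then $\mathsf t(S)=\mathsf c(S_j)\le\mathsf c(S)$. So Theorem \ref{tame} contains \cite[Theorem 5.6]{BGG}.

2. Condition (a) is strictly weaker, even for indecomposable monoids. Let $m\ge2$ and $n\ge3$, let $e_1,\ldots,e_m,f_1,\ldots,f_n$ be the standard basis of $\Z^{m+n}$, and let $S$ be generated by all $u_{ij}=e_i+f_j$. An element of $S$ lies in $u_{ij}+S$ precisely when its coordinates at $e_i$ and $f_j$ are positive. Hence $\Min(\sZ(u_{ij}+S))$ consists of $u_{ij}$ and the factorizations $u_{ij'}+u_{i'j}$ with $i'\ne i$ and $j'\ne j$, all of which are isolated. The Betti element $u_{11}+u_{22}$ is not divisible by $u_{13}$. Any two atoms divide a common Betti element, so $S$ is not a proper coproduct.
\end{remarks}

\section{Unions of sets of lengths}\label{s4}

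Theorem 6.6 of \cite{BGG} rests on a sufficient condition of Freeze and Geroldinger \cite[Theorem 3.1]{FG}. That condition asks for an element of maximal elasticity whose whole set of lengths is an arithmetical progression with difference $\min\Delta(S)$. We show that two lengths in a single union suffice, and that this is also necessary. Assertion {\bf A} below is close in spirit to the periodicity theorem of Tringali \cite{Tr}. The result applies, in particular, to all finitely generated monoids with $\Delta(S)\ne\emptyset$.

\begin{theorem}\label{general}
Suppose that $S$ has finite accepted elasticity $\rho>1$, and let $d=\min\Delta(S)$. Then the following statements are equivalent.
\begin{enumerate}
\item[(a)] $\V_k(S)$ is an arithmetical progression for all sufficiently large $k$.
\item[(b)] There is a $k\in\N$ with $\{k\rho-d,\,k\rho\}\subset\V_k(S)$.
\end{enumerate}
\end{theorem}

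\begin{proof}
The set $\Lambda=\{(k,l)\in\N^2\mid l\in\V_k(S)\}\cup\{(0,0)\}$ is a submonoid of the group $\Gamma=\{(k,l)\in\Z^2\mid k\equiv l\bmod d\}$, and it is invariant under exchanging the coordinates. It contains $(1,1)$ and some pair $(k_0,k_0+d)$. So $\Lambda$ generates $\Gamma$, and $\{k,k+d\}\subset\V_k(S)$ for all $k\ge k_0$. The pairs $(k,l)\in\Lambda$ with $l=k\rho$ form a nonzero submonoid $\Lambda_0$. It generates a group $\Z e$ with $e\in\N^2$, and $je\in\Lambda$ for all large $j$.

(a) $\Rightarrow$ (b). For large $j$ and $(k,k\rho)=je$, the progression $\V_k(S)$ has difference $d$ and contains $k$ and $k\rho$. Hence it contains $k\rho-d$.

(b) $\Rightarrow$ (a). We begin with an assertion.
\begin{enumerate}
\item[{\bf A.}] All but finitely many $(k,l)\in\Lambda+\Z e$ with $l\ge k$ belong to $\Lambda$.
\end{enumerate}

\noindent{\it Proof of {\bf A}.} Fix $0\ne f\in\Lambda_0$, and let $f'\in\Lambda$ arise from $f$ by exchanging the coordinates. We write elements of $\Gamma$ as $\alpha f+\beta f'$ with rational $\alpha,\beta$. The pairs in question satisfy $k\le l\le k\rho$, that is, $\alpha\ge\beta\ge0$.

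The image of $\Lambda$ in the finite group $\Gamma/(\Z f+\Z f')$ is a generating submonoid, and so it is the whole group. Choosing representatives in $\Lambda$, we find a $K$ such that all elements of $\Gamma$ with $\alpha,\beta\ge K$ lie in $\Lambda$. The elements with $0\le\beta<K$ lie in finitely many cosets of $\Z e$. If such a coset contains some $\gamma\in\Lambda$, then $\gamma+je\in\Lambda$ for all large $j$. So only finitely many of its elements with $\alpha\ge0$ lie outside $\Lambda$. This proves {\bf A}.

By (b), the monoid $\Lambda+\Z e$ contains $(0,-d)$, and hence also $(d,0)=(0,-d)+d(1,1)$. Let $k$ be large and $l\in\V_k(S)$. If $l>k$, then {\bf A} applied to $(k,l)+(0,-d)$ gives $l-d\in\V_k(S)$. If $l<k$, then {\bf A} applied to $(l,k)+(d,0)$ gives $l+d\in\V_k(S)$. Thus $\V_k(S)$ is an arithmetical progression.
\end{proof}

\section{Unions of sets of lengths in numerical monoids}\label{s5}

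In this section $S$ is a numerical monoid with atoms $n_1<\ldots<n_t$, where $t\ge2$, and $d=\min\Delta(S)$. We set
\[
b=\frac{n_t-n_1}d\,,\qquad A=\Bigl\{\frac{n_i-n_1}d\Bigm| i\in[1,t]\Bigr\},\qquad A'=b-A\,,\qquad C=A\cup A'\,,
\]
and we denote by $T$ the numerical monoid generated by $C$. Our threshold is
\[
\theta=\begin{cases}\max\{0,\,b-3\}&\text{if }t\le3,\\ \max\{0,\,\lfloor(b-t)/2\rfloor\}&\text{if }t\ge4.\end{cases}
\]
Moskowitz and O'Neill \cite{MO} used the monoids generated by $A$ and by $A'$ to describe the two ends of $\mathsf L(a)$ for large $a$. For unions, both ends turn out to be governed by their sum $T$.

The structure of $mA$ for large $m$ goes back to Nathanson \cite{Na}, and Granville and Walker \cite{GW} proved that it sets in at $m=b-t+2$ at the latest (see also \cite{Le}). We need a sharp result of this kind for the mixed sumsets $kA'+lA$. The idea of counting residues of subsums of an Ap\'ery element is taken from \cite{GW}.

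\begin{lemma}\label{sumset}
Let $k,l\in\N$. Then $l\in\V_k(S)$ if and only if $d\mid l-k$ and
\[
(kn_t-ln_1)/d\in kA'+lA\,.
\]
\end{lemma}

\begin{proof}
The sums of $k$ atoms are the numbers $kn_t-dy$ with $y\in kA'$, and the sums of $l$ atoms are the numbers $ln_1+dx$ with $x\in lA$. Two such numbers agree if and only if $kn_t-ln_1=d(x+y)$. Since $n_t\equiv n_1\bmod d$ and $\gcd(n_1,d)=1$, we have $d\mid kn_t-ln_1$ if and only if $d\mid l-k$.
\end{proof}

A \emph{representation} of $w\in T$ is an expression of $w$ as a sum of elements of $C$. Consider a shortest representation of some $w\in\Ap(T,b)$. Each of its subsums lies in $\Ap(T,b)$ and is a shortest representation of its value. Since $C\setminus\{b\}\subset\Ap(T,b)$, and since distinct elements of $\Ap(T,b)$ are incongruent modulo $b$, it follows that
\begin{equation}\label{avoid}
\text{no subsum with at least two terms is congruent modulo $b$ to an element of $C$.}
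\end{equation}
We call a residue class modulo $b$ \emph{free} if it does not meet $C$. There are $h=b+1-|C|$ free classes. As $C=b-C$, the negative of a free class is free.

\begin{lemma}\label{apery}
Let $w\in\Ap(T,b)$, and suppose that its shortest representations have $L\ge2$ terms.
\begin{enumerate}
\item If some shortest representation has two distinct terms, then $h\ge2L-3$.
\item If none has, and $C$ is not of the form $\{0,g,b-g,b\}$, then $h\ge2L-2$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. For every $j\in[2,L-1]$, the subsums with $j$ terms take at least two values. Subsums with different numbers of terms have different values, because they are shortest representations. Together with $w$, this gives $2L-3$ elements of $\Ap(T,b)$, and their classes are free by \eqref{avoid}.

2. We have $w=Lg$ with $g\in C$, and the classes of $2g,\ldots,Lg$ are distinct and free. Put $e=\gcd(g,b)$.

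Suppose that $e=1$. Pick $c\in C\setminus\{0,g,b-g,b\}$ and $i\in[2,b-2]$ with $c\equiv ig\bmod b$. The classes of $ig$ and $(b-i)g$ are not free, so $i>L$ and $b-i>L$. Thus $b\ge2L+2$, and the $2L-2$ free classes $\pm jg$, with $j\in[2,L]$, are distinct.

Suppose that $e>1$. Since $\gcd C=1$, there is a least $x\in C$ with $e\nmid x$. The $L-1$ classes $jg-x$, with $j\in[2,L]$, are distinct from each other and from the multiples of $g$. It suffices to show that they are free. Assume that $jg-x\equiv y\bmod b$ with $y\in C$. Then $e\nmid y$, and in particular $0<y<b$. If $jg<x$, then $x-jg=b-y\in C$, contradicting the minimality of $x$. If $jg>x$, then $x+y\le jg$, and so $x+y=jg$ because $jg\in\Ap(T,b)$. But then $w=x+y+(L-j)g$ is a representation with at most $L$ terms, not all equal since $x\ne g$. This is again a contradiction.
\end{proof}

\begin{proposition}\label{mixed}
Let $m>\theta$ be an integer, and let $N\in T$ with $N<mb$. Then $N\in mA'+(m+1)A$.
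\end{proposition}

\begin{proof}
Since $0\in A\cap A'$, it is enough to find a representation of $N$ with at most $2m+1$ terms, of which at most $m$ lie in $A'\setminus A$ and at most $m+1$ lie in $A\setminus A'$. Write $N=w+ib$ with $w\in\Ap(T,b)$ and $i\in[0,m-1]$, and note that $b\in A\cap A'$. Let $L$ be the length of a shortest representation of $w$. If $L\le m$, we are done. So let $L\ge m+1\ge2$.

\smallskip
CASE 1: $C=\{0,g,b-g,b\}$ for some $g$.

By \eqref{avoid}, the terms of a shortest representation are all equal, say $w=Lg$, and none of $2g,\ldots,Lg$ is congruent to $0$ or $-g$. Hence $L\le b-2$. If $t\le3$, then $m\ge b-2$, which contradicts $L\ge m+1$. So $t=4$, $A=A'=C$ and $b\le2m+3$.

If $L+i\le2m+1$, we are done. Otherwise $L+i\ge2m+2$, and so $L\ge m+3$. The element $(b-L)(b-g)=w+(b-L-g)b$ lies in $T$ and $w\in\Ap(T,b)$, whence $g\le b-L\le m$. Now
\[
N=(b-L)(b-g)+(L+i+g-b)\,b\qquad\text{and}\qquad L+i+g-b\ge0\,.
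\]
This is a representation with $i+g\le2m-1$ terms.

\smallskip
CASE 2: $C$ is not of this form.

Then $t\ge4$ and $2m\ge b-t+1$, so that
\[
h=b+1-t-|A'\setminus A|\le2m-|A'\setminus A|\,.
\]
Lemma \ref{apery} gives $2L-3\le2m$, and hence $L=m+1$ and $L+i\le2m$. We are therefore done if some shortest representation of $w$ has a term in $A$. Assume that all terms of all shortest representations lie in $A'\setminus A$. If one of these representations has two distinct terms, then $h\le2m-2<2L-3$. If none has, then $h\le2m-1<2L-2$. Both possibilities contradict Lemma \ref{apery}.
\end{proof}

\begin{theorem}\label{main}
Let $S$ be any numerical monoid with $t\ge2$ atoms, and let $k,l\in\N$.
\begin{enumerate}
\item If $\theta<k\le l$, then $l\in\V_k(S)$ if and only if $d\mid l-k$ and $(kn_t-ln_1)/d\in T$.
\item If $k>\theta n_t/n_1$, then
\begin{equation}\label{formula}
\V_k(S)=\{k+jd\mid j\in\N_0,\ kb-jn_1\in T\}\cup\{k-jd\mid j\in\N_0,\ kb-jn_t\in T\}\,.
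\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
1. The condition is necessary by Lemma \ref{sumset}. Conversely, let $l=k+jd$ and $N=(kn_t-ln_1)/d=kb-jn_1\in T$. The case $j=0$ is trivial. If $j>0$, then $N<kb$, and Proposition \ref{mixed} gives $N\in kA'+(k+1)A\subset kA'+lA$. Thus $l\in\V_k(S)$ by Lemma \ref{sumset}.

2. By 1., the first set on the right is the set of all $l\in\V_k(S)$ with $l\ge k$. Now let $l=k-jd$ with $j\ge0$, so that $(ln_t-kn_1)/d=kb-jn_t$. If $l$ lies in $\V_k(S)$ or in the second set, then $l\ge kn_1/n_t>\theta$. So 1. applies with $k$ and $l$ exchanged.
\end{proof}

Both bounds in Theorem \ref{main} are optimal for all $t\ge3$ and $b\ge5$. This is clear if $\theta=0$, and otherwise it follows from the next result.

\begin{proposition}\label{sharp}
Let $t\ge3$, $b\ge5$ and $m\in[1,\theta]$. There is a numerical monoid $S$ with these parameters $t$ and $b$ such that
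\[
d=1\,,\qquad mn_t-(m+1)n_1\in T\,,\qquad m+1\notin\V_m(S)\,,
\]
and such that \eqref{formula} fails for $k=\lfloor mn_t/n_1\rfloor$.
\end{proposition}

\begin{proof}
As $m\le\theta$, there is a set $X\subset[m+2,b-m-2]$ with $|X|=t-3$, and $b-1\ge m+2$. Put $A'=\{0,1,b\}\cup X$, $A=b-A'$ and $n_1=m(b-1)-1$, and let $S$ be generated by $n_1+A$. Then $d=1$ and $T=\N_0$. The only element of $C$ in $[1,m+1]$ is $1$, and $1\notin A$. Therefore
\begin{equation}\label{miss}
m+1\notin mA'+lA\qquad\text{for all }l\in\N\,.
\end{equation}

We check that the generators are atoms. If one of them were a sum of $l\ge2$ generators, then $b-(l-1)n_1\in A'+lA$, as in Lemma \ref{sumset}. This number is negative unless $m=1$ and $l=2$. In that case it equals $2$, which \eqref{miss} excludes.

Now $mn_t-(m+1)n_1=m+1$, so $m+1\notin\V_m(S)$ by \eqref{miss} and Lemma \ref{sumset}. Since $n_1>m+1$, we have $k=\lfloor mn_t/n_1\rfloor=m+1$. As $kb-n_t=m+1\in T$, the right-hand side of \eqref{formula} contains $m$, whereas $\V_k(S)$ does not.
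\end{proof}

We can now solve the Open Problem of \cite{BGG}.

\begin{corollary}\label{char}
For a numerical monoid $S$ with $t\ge2$ atoms, the following statements are equivalent.
\begin{enumerate}
\item[(a)] $\V_k(S)$ is an arithmetical progression for all sufficiently large $k$.
\item[(b)] $n_1\in T$, that is, Equation \eqref{new} is solvable in non-negative integers.
\item[(c)] $\V_k(S)$ is an arithmetical progression with difference $d$ for all $k>\theta n_t/n_1$.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) $\Rightarrow$ (b). By Theorem \ref{general}, there is a $k$ with $l=kn_t/n_1-d\in\V_k(S)$. Lemma \ref{sumset} gives $n_1=(kn_t-ln_1)/d\in T$.

(b) $\Rightarrow$ (c). Since $b\in T$, we also have $n_t=n_1+db\in T$. Hence, if some $j\ge1$ satisfies one of the two conditions in \eqref{formula}, then so does $j-1$.

(c) $\Rightarrow$ (a) is obvious.
\end{proof}

\begin{remarks}\label{rem}~

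1. The first equation in \eqref{old} already implies (b), so the second one is superfluous. The first is not necessary either: it has no solution for $S=\langle3,10,11\rangle$, although $T=\N_0$. For $t=3$, condition (b) reads $dn_1\in\langle n_2-n_1,n_3-n_2\rangle$. It fails for the monoid $\langle4,10,21\rangle$ studied in \cite[Remarks 6.7]{BGG}, since $4\notin\langle6,11\rangle$.

2. By \eqref{formula}, for $k>\theta n_t/n_1$ we have
\[
\rho_k(S)=\frac{kn_t-dw}{n_1}\qquad\text{and}\qquad\lambda_k(S)=\frac{kn_1+dw'}{n_t}\,,
\]
where $w$ and $w'$ are the least elements of $T$ congruent to $kb$ modulo $n_1$ and modulo $n_t$, respectively. For large $k$ we also get
\[
|\V_k(S)|=\lfloor kb/n_1\rfloor+\lfloor kb/n_t\rfloor+1-g_k-g_k'\,,
\]
where $g_k$ and $g_k'$ count the elements of $\N_0\setminus T$ in these two residue classes. This refines the limit formula in \cite[Theorem 6.6]{BGG}, and needs no hypothesis on $S$.

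3. For each fixed $t\ge3$, the bound in Corollary \ref{char}(c) is asymptotically optimal. We construct monoids with $d=1$ and $T=\N_0$, together with a multiple $l$ of $n_1$ such that $l/\theta\to1$ as $b\to\infty$. Put $k=ln_{t-1}/n_1$, so that $l\in\V_k(S)$. In our examples $n_1$ is fixed and $n_t-n_{t-1}=1$. Thus $k$ is asymptotic to $\theta n_t/n_1$, and for large $b$ we have $\{k,k+1\}\subset\V_k(S)$ by Theorem \ref{main}.1. So $\V_k(S)$ is not an arithmetical progression if $l+1\notin\V_k(S)$. By Lemma \ref{sumset}, this means that
\[
N=b+n_1+l\notin(l+1)A'+kA\,.
\]
We will have $1\notin A$, so a representation of this kind has at most $l+1$ terms equal to $1$.

For $t=3$, take $S=\langle3,b+2,b+3\rangle$ with $b\equiv2\bmod3$, and $l=b-8$. As $N<2(b-1)$, at most one term exceeds $1$. This gives the contradiction $N\le b+l+1$.

For $t\ge4$, put $s=t-4$, $n_1=2t$ and $b=2p$ with $p\equiv t-1\bmod2t$, and let $A=\{0\}\cup[p-s,p]\cup\{b-1,b\}$. The elements of $n_1+A$ are incongruent modulo $n_1$, and any two of them other than $n_1$ add up to more than $n_1+b$. So they are the atoms of a numerical monoid. Let $l$ be the largest multiple of $n_1$ with $N<3(p-s)-1$. The terms exceeding $1$ lie in $[p-s,p+s]\cup\{b-1,b\}$, and the bound on $N$ forces their sum to be at most $b+2s$. Thus $N\le b+2s+l+1$, which contradicts $n_1>2s+1$.
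\end{remarks}

\section{A realization theorem}\label{s6}

Schmid \cite{Sc} showed that the structure theorem for sets of lengths is best possible, and Tringali \cite{Tr} names a corresponding realization theorem for unions as a long-term goal. Formula \eqref{formula} allows us to prescribe the initial and end parts of the unions freely, and to realize all patterns of a given size in one numerical monoid.

\begin{theorem}\label{real}
Let $d,M\in\N$. There is a numerical monoid $S$ with $\min\Delta(S)=d$ having the following property. For any two sets $E,F\subset[1,M]$, all large $k$ in a suitable residue class satisfy
\[
\V_k(S)=\{\lambda_k,\lambda_k+d,\ldots,\rho_k\}\setminus\bigl((\lambda_k+d\cdot F)\cup(\rho_k-d\cdot E)\bigr)\,,
\]
where $\lambda_k=\lambda_k(S)$ and $\rho_k=\rho_k(S)$.
\end{theorem}

\begin{proof}
We proceed in three steps.

{\bf 1.} Let $E_1,\ldots,E_r$ be all the subsets of $[1,M]$. Put $q=6dM+4$, fix an integer $Q>2q^2(2M+1)$, and set
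\[
\Sigma=[M+1,2M+1]\cup\{Q^\nu+i\mid\nu\in[1,r],\ i\in[0,M]\setminus E_\nu\}\,.
\]
For $s\in\Sigma$ and $j\in[1,q-1]$, let the $\varepsilon_{s,j}$ be pairwise distinct powers of $Q$ with exponents greater than $r$, and put $\varepsilon_{s,q}=s-\sum_{j<q}\varepsilon_{s,j}$. Let $u\in\N$ be sufficiently large in terms of all these data, and define
\[
b=qu\,,\qquad a_{s,j}=u+\varepsilon_{s,j}\,,\qquad A=\{0,b\}\cup\{a_{s,j}\mid s\in\Sigma,\ j\in[1,q]\}\subset[0,b]\,.
\]
The monoid $T$ generated by $A\cup(b-A)$ contains $\sum_ja_{s,j}=b+s$ for every $s\in\Sigma$. In particular it contains two consecutive integers, so $\gcd A=1$. Let $n_1=2db+1$, and let $S$ be generated by $n_1+d\cdot A$. The largest generator $n_t=3db+1$ is less than $2n_1$, so all generators are atoms. Thus $S$ is a numerical monoid, and $d,b,A,T$ have the same meaning as in Section \ref{s5}.

{\bf 2.} Let $\nu\in[1,r]$ and $i\in E_\nu$. We show that no $x\in T$ with $x\le qb/2$ is congruent to $Q^\nu+i$ modulo $b$. Assume the contrary, and write
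\[
x=cb+\sum_{s,j}\bigl(c_{s,j}a_{s,j}+c'_{s,j}(b-a_{s,j})\bigr)
\]
with coefficients in $\N_0$. All $a_{s,j}$ and $b-a_{s,j}$ are at least $u/2$, so the integers $e_{s,j}=c_{s,j}-c'_{s,j}$ satisfy $\sum|e_{s,j}|\le q^2$. Reducing modulo $u$ gives $\sum e_{s,j}\varepsilon_{s,j}\equiv Q^\nu+i$. Both sides are bounded independently of $u$, so they are equal:
\[
\sum_se_{s,q}\,s+\sum_s\sum_{j<q}(e_{s,j}-e_{s,q})\,\varepsilon_{s,j}=Q^\nu+i\,.
\]
Each side is a polynomial in $Q$ with integer coefficients of absolute value at most $q^2(2M+1)<Q/2$. Hence we may compare coefficients.

The powers with exponent greater than $r$ show that $e_{s,j}=e_s$ does not depend on $j$. If some $e_s$ were negative, then $x\ge\sum_j(b-a_{s,j})=(q-1)b-s>qb/2$. So all $e_s$ are non-negative. The coefficients of $Q,\ldots,Q^r$ now show that exactly one $s\notin[M+1,2M+1]$ has $e_s\ne0$. For this $s$ we have $e_s=1$ and $s=Q^\nu+i'$ with $i'\in[0,M]\setminus E_\nu$. By the constant terms, $i-i'$ is a sum of elements of $[M+1,2M+1]$. This forces $i=i'\notin E_\nu$, a contradiction.

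{\bf 3.} Let $\alpha_\nu=b+Q^\nu$ and $n\in\{n_1,n_t\}$, so that $\alpha_\nu<n$ and $n\equiv1\bmod b$. We claim that
\begin{equation}\label{pattern}
T\cap(\alpha_\nu+n\Z)=\{\alpha_\nu+in\mid i\in\N_0\setminus E_\nu\}\,.
\end{equation}
Indeed, $T$ contains $b$ and $b+\Sigma$. So it contains $\alpha_\nu+in$ for $i\in[0,M]\setminus E_\nu$, and in particular $\alpha_\nu$. It also contains $in$ for $i\in[M+1,2M+1]$, and hence for all $i>M$. For $i\in E_\nu$ we have $\alpha_\nu+in\le(3dM+2)b=qb/2$, and so $\alpha_\nu+in\notin T$ by {\bf 2}. This proves \eqref{pattern}.

Finally, let $E=E_\nu$ and $F=E_\mu$. The numbers $b,n_1,n_t$ are pairwise coprime. Hence the integers $k$ with $kb\equiv\alpha_\nu\bmod n_1$ and $kb\equiv\alpha_\mu\bmod n_t$ form a residue class modulo $n_1n_t$. For large $k$ in this class, the assertion follows from \eqref{formula} and \eqref{pattern}.
\end{proof}

The range of validity of \eqref{formula} is optimal by Proposition \ref{sharp}. For the weaker property of being an arithmetical progression, Remarks \ref{rem}.3 give optimality only asymptotically. This leaves the following question.

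\medskip\noindent
{\bf Open Problem.} For a numerical monoid $S$ with $n_1\in T$, determine the least $k^*$ such that $\V_k(S)$ is an arithmetical progression for all $k\ge k^*$.

\end{document}
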